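\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Gm{\mathbb{G}_m}
\def\m{\mathfrak{m}}
\def\cL{\mathcal{L}}
\def\e{\varepsilon}
\def\ol{\overline}
\def\wti{\widetilde}
\DeclareMathOperator{\tor}{Tors}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Quasi-K\"ahler, \'etale, and $3$-manifold groups]
{Quasi-K\"ahler groups, \'etale fundamental groups, and $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact $3$-manifolds whose fundamental group has
the same profinite completion as that of a quasi-K\"ahler manifold or
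a normal complex variety. The same list results if the prime-to-$p$
completion is required to come from a normal variety in characteristic
$p$, for infinitely many $p$. For orientable $3$-manifolds with positive
first Betti number, we also determine, for every set of primes $L$,
which pro-$L$ completions arise in this way. The last result fails
without the hypothesis on the Betti number.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{}
Few groups are shared by $3$-dimensional topology and complex geometry.
Dimca and Suciu \cite{DS09} proved that an infinite K\"ahler group is
never the group of a closed $3$-manifold, and Kotschick \cite{Ko13}
treated manifolds with boundary. Friedl and Suciu
\cite[Theorem~1.2]{FS14} showed that an orientable $3$-manifold with empty
or toroidal boundary and quasi-projective fundamental group is a
connected sum of graph manifolds. They asked whether this remains true
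for quasi-K\"ahler groups, which had been studied under a formality
hypothesis in \cite{DPS11}. Biswas and Mj \cite{BM15} then characterized
the quasi-projective $3$-manifold groups. In particular, they showed
that such a group is virtually free, virtually a surface group, or the
group of a Seifert manifold.

These results concern the topological fundamental group of a complex
manifold. A variety over an arbitrary field has only a profinite
fundamental group, and in characteristic $p$ one usually passes to its
prime-to-$p$ quotient. Restrictions on these quotients were found by
Arapura \cite{Ar15} for smooth projective varieties. For normal complex
varieties see \cite{ADH16}, and for profinite completions of K\"ahler
groups see \cite{HLPSV,DHZ26}. In this paper we carry out the comparison
with $3$-manifold groups in all of these settings.

\subsection{}
By a \emph{space} we mean either a normal variety over an algebraically
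closed field of characteristic $p\ge0$, or a quasi-K\"ahler manifold, in
which case we set $p=0$. For a non-empty set of primes $L$, we write $G^L$
for the pro-$L$ completion of a group $G$. A pro-$L$ group is
\emph{geometric} if it is isomorphic to $\pi_1(X)^L$ for some space $X$
with $p\notin L$. For a variety, $\pi_1$ is the \'etale fundamental group.

An \emph{orbifold group} is the orbifold fundamental group of an
\emph{orientable} surface of finite type with finitely many cone points.
A finitely generated group is \emph{of curve type} if it is virtually
abelian, or if it has a virtually cyclic (possibly finite) normal subgroup
whose quotient is an orbifold group.

\begin{theorem}\label{thm:main}
Let $\pi$ be the fundamental group of a compact $3$-manifold, orientable
or not, with arbitrary boundary. The following are equivalent.
\begin{enumerate}
\item $\pi$ is of curve type.
\item $\pi$ is quasi-projective.
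\item $\pi$ is quasi-K\"ahler.
\item $\pi$ has the same profinite completion as the fundamental group of
a quasi-K\"ahler manifold or of a normal complex variety.
\item For infinitely many primes $p$, the prime-to-$p$ completion of
$\pi$ is the prime-to-$p$ fundamental group of a normal variety in
characteristic $p$.
\item $\pi^L$ is geometric for every finite set of primes $L$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is in substance the subject of \cite{BM15}.
Our contribution is that each of (3)--(6) implies (1). The implication
from (3) answers \cite[Question~8.5]{FS14} for the main theorem of that
paper. Normality cannot be dropped, since every finitely presented group
is the group of an irreducible complex projective variety \cite{Si11}.

\begin{corollary}\label{cor:list}
Let $N$ be a compact orientable $3$-manifold without spherical boundary
components. Then $\pi_1(N)$ satisfies the conditions of
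Theorem~\ref{thm:main} if and only if $N$ is one of the following:
\begin{enumerate}
\item a Seifert manifold with orientable base or non-empty boundary;
\item the flat Hantzsche--Wendt manifold;
\item the product of a closed orientable surface with an interval;
\item a connected sum of lens spaces, handlebodies, and copies of
$S^1\times S^2$.
\end{enumerate}
\end{corollary}

The results on K\"ahler groups extend in the same way. Call a space
\emph{compact} if it is a complete variety or a compact K\"ahler manifold.

\begin{theorem}\label{thm:compact}
Let $\pi$ be the fundamental group of a compact $3$-manifold. The following
are equivalent.
\begin{enumerate}
\item Modulo a finite normal subgroup, $\pi$ is the group of a closed
orientable $2$-orbifold.
\item $\pi$ is the group of a smooth complex projective variety.
\item For every finite $L$, there is a compact space $X$ with $p\notin L$
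and $\pi^L\cong\pi_1(X)^L$.
\end{enumerate}
\end{theorem}

\subsection{}
A single prime $p$ does not suffice in condition (5), because the
prime-to-$p$ completion may be trivial (Example~\ref{ex:p}). For a fixed
set of primes one should therefore classify the completions themselves.
The next theorem does this, with no exceptional primes.

\begin{theorem}\label{thm:proL}
Let $N$ be a compact orientable $3$-manifold with $b_1(N)>0$, and let $L$
be any non-empty set of primes. Then $\pi_1(N)^L$ is geometric if and only
if $\pi_1(N)^L\cong\Gamma^L$ for some group $\Gamma$ of curve type.
\end{theorem}

In particular, if such a completion comes from a normal variety in
characteristic $p$, then it comes from a smooth complex variety. The
theorem is false for $b_1(N)=0$; see Example~\ref{ex:sl2}.

\subsection{}
As in \cite{FS14}, we compare abelian covers on the two sides. Let $b$ be
the first Betti number, and let $n$ run through the powers of a prime
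$\ell$. For a $3$-manifold with $b\ge4$, the first mod $\ell$ Betti number
of the $(\Z/n)^b$-cover grows at least like $n^{b-1}$. For a space it is
$O(n^{b-2})$, unless the space maps onto a curve $C$ with $b_1(C)\ge b-1$.
This estimate, proved in \S\ref{sect:pencils}, takes the place of Arapura's
theorem \cite{Ar97}. (For such towers over complex projective manifolds,
compare \cite{DL19}.)

As in \cite{BM15}, we then use the finitely generated normal subgroup
carried by the fibers. We identify it by a cohomological argument in
\S\ref{sect:proL}. In \S\ref{sect:main} we return from the completions to
the manifold, using the consequences of geometrization and of the work of
Agol, Wise and Przytycki--Wise collected in \cite{AFW15}, together with a
theorem of Wilton and Zalesskii \cite{WZ17}.

\subsection*{Convention}
All $3$-manifolds are compact and connected, and boundary spheres are
capped off. Varieties are irreducible. A quasi-K\"ahler manifold $X$ comes
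with a compact K\"ahler manifold $\ol X$ in which it is Zariski open, and
maps are required to extend meromorphically to compactifications.
Subgroups of profinite groups are closed, and generation is topological.
The letter $\ell$ denotes a prime in $L$, so $\ell\ne p$.

\section{Completions and orbifold groups}

\subsection{Pro-$L$ groups}
We write $d(P)$ for the minimal number of generators of a pro-$L$ group
$P$, and $P^\ell$ for its maximal pro-$\ell$ quotient. We put
$h^i(-)=\dim H^i(-;\F_\ell)$ and $\Z_L=\prod_{\ell\in L}\Z_\ell$. Betti
numbers $b_i$ are taken over $\Q$ or $\Q_\ell$.

An open subgroup $U$ of $G^L$ is the pro-$L$ completion of its preimage in
$G$. If $G=\pi_1(X)$, we denote the corresponding cover by $X_U$. Inflation
from $\pi_1(X)^L$ to $X$ is bijective on $H^1(-;\Z/\ell^j)$ and injective
on $H^2(-;\Z/\ell^j)$. If $K$ is normal and $U$ is open in $P$, Schreier's
formula gives
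\begin{equation}\label{eq:schreier}
d(U)\le d(K)\,[K:K\cap U]+d(P/K)\,[P:KU].
\end{equation}
In particular, if $K$ and $P/K$ are infinite and finitely generated, then
$d(U)/[P:U]\to0$ as the open normal subgroup $U$ shrinks to $1$.

\begin{lemma}\label{lem:detect}
If $J$ is a non-trivial subgroup of a pro-$L$ group $P$, then there are an
open subgroup $U\subset P$ and a prime $\ell\in L$ such that $J\cap U$ has
non-trivial image in $U^\ell$.
\end{lemma}

\begin{proof}
Take the preimage of a subgroup of prime order in the image of $J$ in a
suitable finite quotient of $P$.
\end{proof}

\subsection{Orbifold groups}
A \emph{surface group} is the group of an orientable surface of finite
type, so free groups are included. Its pro-$L$ completion is torsion-free
and has the same cohomology with $\Z/\ell^j$-coefficients. When completing
an orbifold group $\Delta$, we always replace the cone orders by their
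$L$-parts, which does not change $\Delta^L$. We call $\Delta^L$
\emph{hyperbolic} if it has an open subgroup with $b_1\ge3$.

\begin{lemma}\label{lem:orb}
Let $\Delta$ be an orbifold group.
\begin{enumerate}
\item If $\Delta^L$ has an open subgroup with $b_1>0$, then $\Delta$ has a
normal surface subgroup $\Sigma$ such that $\Delta/\Sigma$ is a finite
$L$-group.
\item If $\Delta^L$ is hyperbolic, then each of its non-trivial, finitely
generated normal subgroups is open.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pass to an $L$-cover with $b_1>0$. After a further $\Z/\ell$-cover of
the underlying surface, each cone order occurs at least twice. The cone
groups then inject into $H_1$, so an abelian $L$-cover is a surface. Take
the normal core.

(2) The surface has negative Euler characteristic, so $b_1$ grows linearly
with the index in $\Sigma^L$. By \eqref{eq:schreier}, a finitely generated
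normal subgroup of infinite index is finite. It then centralizes
$\Sigma^L$ and injects into $\Delta/\Sigma$. It is trivial, because
$\Delta/\Sigma$ acts faithfully on $H_1(\Sigma)$.
\end{proof}

\section{Pencils and homology growth}\label{sect:pencils}

\subsection{Pencils}
A connected finite cover of a space is a space; see
\cite[Lemma~4.1]{AN99} for the quasi-K\"ahler case. The pro-$L$ fundamental
group of a variety is finitely generated and does not change under
extension of the algebraically closed base field \cite{Or03}.

A \emph{pencil} is a surjective map $f\colon X\to C$ onto a smooth curve,
with geometrically irreducible generic fiber. Every map from a space to a
variety with one-dimensional image factors through a pencil. The
\emph{fiber group} $K$ of $f$ is the image in $\Pi=\pi_1(X)^L$ of the
completed fundamental group of the geometric generic fiber (of a general
fiber, in the quasi-K\"ahler case). If $U\subset\Pi$ is open, then
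$X_U\to C$ factors through a pencil with fiber group $K\cap U$.

\begin{lemma}\label{lem:seq}
The group $K$ is finitely generated and normal, and $\Pi/K\cong\Delta^L$,
where $\Delta$ is the group of an orbifold with the same genus and number
of punctures as $C$. If there are no cone points, then $\Pi/K=\pi_1(C)^L$.
\end{lemma}

\begin{proof}
In the quasi-K\"ahler case, $f$ is a fiber bundle over a Zariski open
subset of $C$. Filling in the fiber over a point $c$ kills the $m_c$-th
power of the loop around $c$, where $m_c$ is the gcd of the multiplicities
in that fiber.

In the algebraic case, the fundamental group of the generic fiber maps onto
$\pi_1(X)$ by normality. So $K$ is normal, and $\Pi/K$ classifies the
ramified Galois $L$-covers of $C$ whose normalized pull-back is \'etale
over $X$. \'Etale locally at $c$, such a cover extracts an $e$-th root of a
uniformizer, so the condition over $c$ depends only on $e$. The admissible
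$e$ are closed under divisors and least common multiples, and they divide
the multiplicities in $f^{-1}(c)$. Hence they are the divisors of an
integer $m_c$, which is $1$ for almost all $c$. Now apply Grothendieck's
description of the prime-to-$p$ fundamental group of a curve
\cite[XIII, 2.12]{SGA1}.
\end{proof}

\begin{lemma}\label{lem:finite}
Suppose $\Pi/K=\pi_1(C)^L$. Then every character $\chi$ of $\Pi/K$ which
occurs as a quotient of $(K^\ell)^{\rm ab}\otimes\ol\Q_\ell$ has finite
order.
\end{lemma}

\begin{proof}
In the algebraic case we use the Galois action, as in \cite{AN99}. Define
$f$ and a base point over a finitely generated field. Its Galois group
permutes the finitely many characters in question. Thus
$\log\chi\in H^1(C;\ol\Q_\ell)$ is fixed by an open subgroup. By Weil's
theorem, no Frobenius eigenvalue on $H^1(C)$ is a root of unity, so
$\log\chi=0$.

In the quasi-K\"ahler case, identify $\ol\Q_\ell$ with $\C$. Then
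$\chi^{-1}$ is a constituent of the monodromy on $H^1(F;\C)$, where $F$ is
a general fiber, with smooth compactification $\ol F$. The monodromy on
$H^1(F)/H^1(\ol F)$ is finite. The groups $H^1(\ol F)$ form a variation of
Hodge structure, polarized by a K\"ahler class. Its irreducible
constituents underlie polarized complex variations \cite[1.13]{De87}, so
those of rank one are unitary. As the local system is defined over $\Z$,
their values are algebraic integers all of whose conjugates have modulus
$1$. These are roots of unity, by Kronecker's theorem.
\end{proof}

\subsection{Albanese maps}
A normal variety has a universal morphism $a\colon X\to A$ to a
semi-abelian variety \cite{Se58}. We recall the following fact.

\begin{lemma}\label{lem:alb}
The map $a$ identifies $(\pi_1(X)^\ell)^{\rm ab}/\tor$ with the Tate module
$T_\ell A$.
\end{lemma}

\begin{proof}
By universality, $a$ lifts through no non-trivial isogeny, so
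$\pi_1(X)^\ell\to T_\ell A$ is onto. It remains to find a morphism to a
semi-abelian variety which is onto on $H^1(-;\Q_\ell)$. This is known for
open subsets of smooth projective varieties \cite{SS03}.

Let $Y\to X$ be a Galois alteration with group $G$, with $Y$ of that kind
\cite{dJ96}. Divide the Albanese variety $A_Y$ by the subgroup generated by
the $(g-1)A_Y$ and by the Jacobians of the complete curves mapping into
fibers of $Y\to X$. Let $\alpha\colon Y\to A_1$ be the resulting map. The
space $H^1(X;\Q_\ell)$ injects into $H^1(Y;\Q_\ell)$. Its classes are
$G$-invariant and vanish on those curves, so they come from $A_1$. The map
$\sum_g\alpha\circ g$ is a translate of $|G|\alpha$. It is $G$-invariant and
constant on connected components of fibers, so it factors through a finite,
purely inseparable cover of $X$. After composition with a power of
Frobenius, it factors through $X$.
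\end{proof}

A quasi-K\"ahler manifold likewise has a map $a\colon X\to A$ inducing an
isomorphism on $H_1/\tor$, where $A$ is an extension of the Albanese torus
$B$ of $\ol X$ by some $(\C^*)^t$; see \cite[\S4.5]{NW14}. If $B$ is
algebraic, then $A$ is a semi-abelian variety.

\begin{lemma}\label{lem:surface}
Let $Y$ be a normal variety, and let $f$ be a morphism on $Y$ whose image
has dimension at least $2$. Then there is a smooth surface $S\subset Y$
such that $f|_S$ is quasi-finite and $\pi_1(S)^\ell\to\pi_1(Y)^\ell$ is
onto.
\end{lemma}

\begin{proof}
Take a general $2$-dimensional linear section of a smooth affine open
subset of $Y$. It is smooth, and $f$ is generically finite on it. By
Bertini's theorem \cite[6.3]{Jo83}, its preimage in the cover defined by
the Frattini subgroup of $\pi_1(Y)^\ell$ is irreducible. A small open
subset of this section has the required properties.
\end{proof}

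\subsection{The growth estimate}
Given an epimorphism from a finitely generated pro-$\ell$ group $P$ to
$H\cong\Z_\ell^b$, we put $P_n=\ker(P\to H/nH)$, where $n$ runs through the
powers of $\ell$. If $P$ has a finitely generated normal subgroup whose
image in $H$ has rank $r$, then \eqref{eq:schreier} gives
\begin{equation}\label{eq:rank}
d(P_n)=O(n^r+n^{b-r}).
\end{equation}

\begin{proposition}\label{prop:growth}
Let $Y\to A$ be a morphism from a normal variety to a semi-abelian variety
such that $P=\pi_1(Y)^\ell\to H=T_\ell A\cong\Z_\ell^b$ is onto. Suppose
that, for every subtorus $T_0\subset A$ of dimension at most $1$, the image
of $Y$ in $A/T_0$ has dimension at least $2$. Then $d(P_n)=O(n^{b-2})$.
\end{proposition}

\begin{proof}
Write $A$ as an extension of an abelian variety $B$ of dimension $g$ by a
torus $T$. There are three cases.

\smallskip
\emph{Case 1: the image of $Y$ in $B$ has dimension at least $2$.}
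Apply Lemma~\ref{lem:surface} to $Y\to B$. Choose a smooth projective
surface $\ol S=S\cup D$, with $D$ a divisor, to which the map extends as
$\alpha\colon\ol S\to B$. Pulling back multiplication by $n$ on $B$ gives a
connected \'etale cover $q\colon\ol S_n\to\ol S$ of degree $n^{2g}$ and a
map $\alpha_n\colon\ol S_n\to B$. Put $S_n=q^{-1}(S)$.

Fix a very ample divisor $\Theta$ on $B$, and let $E$ be the pull-back
under $\alpha_n$ of a general member of $|\Theta|$. Numerically,
$n^2E\equiv q^*\alpha^*\Theta$. Hence $E^2$, $E\cdot K_{\ol S_n}$ and
$E\cdot q^*D$ are all $O(n^{2g-2})$. By Bertini's theorem, $E$ is
irreducible, and so is its preimage in the Frattini cover of $S_n$. So the
pro-$\ell$ group of the normalization of $E_{\rm red}\cap S_n$ maps onto
$\pi_1(S_n)^\ell$. By adjunction, the genus and the number of punctures of
this curve are $O(n^{2g-2})$. Thus the kernel of $P\to T_\ell B/n$ has
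$O(n^{2g-2})$ generators. It contains $P_n$ with index $n^{b-2g}$, and the
claim follows.

\smallskip
\emph{Case 2: the image of $Y$ in $B$ is a curve.}
The generic fiber $F$ of the associated pencil maps into a coset of $T$,
and a translate of its image generates a subtorus of some dimension $r$.
By hypothesis $r\ge2$, and $r\le b-2g\le b-2$. Units on $F$ which are
independent modulo constants have independent Kummer classes, so the fiber
group has image of rank $r$ in $H$. Apply \eqref{eq:rank}.

\smallskip
\emph{Case 3: the image of $Y$ in $B$ is a point.}
Then $A=T$ and $H\cong\Lambda\otimes\Z_\ell$, where $\Lambda$ is the
cocharacter lattice. The Frattini quotient $W_n$ of $P_n$ is a module over
$R=\F_\ell[[H]]$. Let $\lambda\subset\Lambda$ be a saturated subgroup of
rank at most $1$. We claim that there are finitely many
$v_i\in\Lambda\setminus\lambda$ such that
$\theta_\lambda=\prod_i(v_i-1)^2\in R$ annihilates every $W_n$.

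Let $T'$ be the quotient of $T$ by the subtorus defined by $\lambda$.
Lemma~\ref{lem:surface} gives a quasi-finite map $f\colon S\to T'$. Choose
a normal crossings compactification $j\colon S\to\ol S$ on which $f$
extends to a morphism to a projective space containing $T'$ as an open
subset. Let $V\subset\ol S$ be the preimage of $T'$. Then
$D'=\ol S\setminus V$ is a union of boundary curves $D_i$. The orders of
the characters of $T$ along $D_i$ define a vector
$v_i\in\Lambda\setminus\lambda$.

Let $\cL$ be the local system on $S$ with fiber $\F_\ell[H/nH]$. The dual
of $W_n$ injects into $H^1(S;\cL)$, and there is an exact sequence
\[
H^1_c(V;Rj_*\cL)\longrightarrow H^1(S;\cL)\longrightarrow H^1(D';Rj_*\cL).
\]
Since $V\to T'$ is proper, the left-hand group is dual to
\[
H^3(V;j_!\cL^\vee)=H^3(T';f_!\cL^\vee).
\]
This vanishes by Artin's theorem, because $f_!\cL^\vee$ is a sheaf
supported on an affine surface. At a point of $D_i$, the stalks of
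$Rj_*\cL$ are cohomology groups of an abelian tame inertia group, one
element of which acts as $v_i$. So they are annihilated by $v_i-1$. It
follows that $\theta_\lambda$ annihilates the right-hand group. This proves
the claim.

Let $J\subset R$ be generated by $\theta_0$ and by the $\theta_\lambda$,
where $\lambda$ runs through the lines spanned by the vectors occurring in
$\theta_0$. A prime containing $J$ contains $v-1$ and $v'-1$ for two
independent vectors $v,v'$. Hence $\dim R/J\le b-2$. The group $P_n$ is
normally generated by a bounded number of elements, so $W_n$ has a bounded
number of generators over $R$. It is annihilated by $J+\m^{bn}$, where $\m$
is the maximal ideal. Therefore $d(P_n)=\dim W_n=O(n^{b-2})$.
\end{proof}

\begin{theorem}\label{thm:growth}
Let $X$ be a space with $b=b_1(X)\ge2$. Put $P=\pi_1(X)^\ell$ and
$H=P^{\rm ab}/\tor$. If $X$ has no pencil with $b_1(C)\ge b-1$, then
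$d(P_n)=O(n^{b-2})$.
\end{theorem}

\begin{proof}
For a variety, apply Proposition~\ref{prop:growth} to the Albanese map. Its
hypothesis holds, since otherwise $X\to A/T_0$ would factor through a
pencil with $b_1(C)\ge b-1$.

Let $X$ be quasi-K\"ahler. After Stein factorization, any map on $X$ is a
fiber bundle over a Zariski open subset of the base. So it has a finitely
generated, normal fiber group. If $B$ is algebraic, apply this to
$X\to A$. We get a Zariski open subset of $X$ which is a fiber bundle over
a smooth variety $Y$ mapping to $A$. The fiber contributes a bounded number
of generators to $P_n$, and Proposition~\ref{prop:growth} applies to $Y$.

Suppose $B$ is not algebraic, and let $B/B_0$ be its algebraic reduction,
with $B_0\ne0$ connected. By Ueno's theorem \cite[10.9]{Ue75}, the image of
$\ol X$ in $B$ is invariant under a subtorus with algebraic quotient, and
hence under $B_0$. If $B_0\ne B$, the fiber group of $X\to B/B_0$ therefore
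has rank $r$ in $H$ with $2\le r\le b-2$, and \eqref{eq:rank} applies. If
$B_0=B$, then $\ol X\to B$ is onto and $B$ contains no divisor. The Stein
factorization is then \'etale over $B$, and $X$ is a fiber bundle outside
codimension $2$ in it. So the fiber group $K$ has abelian quotient, and its
rank in $H$ is at most $b-2$. Thus
$d(P_n)\le d(K\cap P_n)+d(P)=O(n^{b-2})$.
\end{proof}

\subsection{First Betti number two}
A \emph{Heisenberg lattice} is a finitely generated, torsion-free,
non-abelian nilpotent group of Hirsch length $3$. Its rational cup product
vanishes on $H^1$.

\begin{lemma}\label{lem:two}
Let $U$ be an open normal subgroup of $\Pi=\pi_1(X)^L$ with $b_1(U)=2$.
Suppose that $X$ is compact, or that $U$ is the completion of a Heisenberg
lattice. Then $\Pi$ acts on $H^1(U;\Q_\ell)$ with determinant $1$.
\end{lemma}

\begin{proof}
If the Albanese variety of $X_U$ is an elliptic curve, then $\Pi$ acts on
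it by automorphisms, and these have determinant $1$. Otherwise it is
$\Gm^2$, with coordinates $u,v$, and we are in the Heisenberg case. If the
image of $X_U$ were a curve, then $U^\ell$ would have a non-abelian free
quotient. So the map is dominant, and we get a contradiction by showing
that $[u]\cup[v]\ne0$ on $X_U$.

In the quasi-K\"ahler case, this class is represented by a non-zero
logarithmic $2$-form, so it is non-zero. In the algebraic case, its double
residue at the origin shows that it is non-zero on every dense open subset
of $\Gm^2$. By Lemma~\ref{lem:surface}, some surface in $X_U$ is finite and
flat over such a subset, and the trace map shows that the class survives
on this surface.
\end{proof}

\section{Three-manifold groups}

Throughout this section, $N$ is an orientable $3$-manifold. By our
convention, $\chi(N)\le0$. The first lemma reflects the well-known
vanishing of the Alexander polynomial at the trivial character; compare
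\cite{Tu02}.

\begin{lemma}\label{lem:lower}
Suppose $b=b_1(N)\ge4$. Put $P=\pi_1(N)^\ell$, and define $P_n$ using
$P^{\rm ab}/\tor$. Then $d(P_n)\ge c\,n^{b-1}$ for some $c>0$ and all large
$n$.
\end{lemma}

\begin{proof}
Let $H=H_1(N;\Z)/\tor$, and let $(R,\m)$ be the localization of
$\F_\ell[H]$ at the augmentation ideal. It is a regular local ring of
dimension $b$. Let $C_*$ be the chain complex of $N$ over $R$, with
homology $H_0=\F_\ell$ and $H_1=M$. We claim that $\dim M\ge b-1$. Suppose
not.

If $N$ is closed, then $\operatorname{Ext}^i(\F_\ell,R)=0$ for $i\le2$ and
$\operatorname{Ext}^i(M,R)=0$ for $i\le1$. Universal coefficients give
$H^0=H^1=0$, so $H_3=H_2=0$ by Poincar\'e duality. Then also $H^2=0$, so
$M=0$. If $N$ has boundary, we may take $C_*$ of length $2$. The
torsion-free module $H_2$ has rank $\chi(N)\le0$, so it vanishes. The
cokernel of $C_2\to C_1$ then has projective dimension at most $1$, so its
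associated primes have height at most $1$. Hence its submodule $M$ is zero.
In both cases $C_*$ is a free resolution of $\F_\ell$ of length at most
$3$, which contradicts $b\ge4$.

Now put $R_n=\F_\ell[H/nH]$. There is an exact sequence
\[
\operatorname{Tor}_2^R(\F_\ell,R_n)\longrightarrow M\otimes R_n
\longrightarrow H_1(C_*\otimes R_n).
\]
The first term has dimension $\binom b2$, and the last has dimension
$d(P_n)$. The middle term maps onto $M/\m^nM$, whose length grows like
$n^{\dim M}$.
\end{proof}

\begin{lemma}\label{lem:h2}
Let $U$ be an open subgroup of $\pi_1(N)^L$.
\begin{enumerate}
\item $h^2(U)\le h^1(U)$, and equality implies that $N$ is closed.
\item $U^\ell$ is not of the form $\Z/\ell^j\times\Sigma^\ell$, with
$j\ge1$ and $\Sigma$ a non-trivial surface group.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h^1(U)=h^1(N_U)$ and $h^2(U)\le h^2(N_U)$. So (1) follows from
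Poincar\'e duality and $\chi(N_U)\le0$.

For the product in (2), we have $h^2-h^1=h^2(\Sigma)$. By (1), $\Sigma$ is
free and $N_U$ is closed. Take non-zero classes
$x\in H^1(\Z/\ell^j;\F_\ell)$ and $y\in H^1(\Sigma;\F_\ell)$. Then $xy\ne0$
in $H^2(N_U;\F_\ell)$, and $xyy'=0$ for all $y'\in H^1(\Sigma;\F_\ell)$.
Also $x^2y=0$. This is clear for odd $\ell$, and for $\ell=2$ orientability
gives $0=\operatorname{Sq}^1(xy)=x^2y+xy^2$. So $xy$ pairs trivially with
$H^1$, contradicting duality.
\end{proof}

\section{Geometric completions of $3$-manifold groups}\label{sect:proL}

\subsection{Realization}
The following construction is a variant of those in \cite{BM15}.

\begin{lemma}\label{lem:realize}
A group $\Gamma$ of curve type is quasi-projective. If it is the group of a
closed orientable $2$-orbifold modulo a finite normal subgroup, then it is
projective.
\end{lemma}

\begin{proof}
Suppose $\Gamma$ acts on a simply connected complex manifold $\wti Y$, and
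a normal subgroup $\Gamma'$ of finite index acts freely and properly, with
a (quasi-)projective quotient $Y$ on which $G=\Gamma/\Gamma'$ acts
algebraically. By a theorem of Serre, $G$ acts freely on a simply connected
projective manifold $W$, and $(Y\times W)/G$ has fundamental group
$\Gamma$. So it suffices to find $\wti Y$.

A virtually abelian group acts affinely on $\C^n$, with $Y=(\C^*)^n$. This
includes finite groups. Next let $\Gamma/Z=\Delta$, with $Z$ virtually
cyclic and $\Delta$ an orbifold group which is not virtually cyclic. Then
$\Delta$ acts as a lattice on $\wti C$, the disk or the plane. An extension
of a surface group with finite kernel is virtually a surface group. So if
$Z$ is finite, we can take $\wti Y=\wti C$.

If $Z$ is infinite, choose a copy of $\Z$ in $Z$ which is normal in
$\Gamma$, and let $\e\colon\Gamma\to\{\pm1\}$ be the action on it. Let
$\mathcal O$ be the module of holomorphic functions on $\wti C$, twisted by
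$\e$. Then $H^2(\Gamma/\Z;\mathcal O)=0$, by transfer and the vanishing of
coherent $H^2$ on a curve. So the inclusion $\Z\subset\mathcal O$ extends
to a cocycle $c\colon\Gamma\to\mathcal O$. Let $\Gamma$ act on
$\wti C\times\C$ by
\[
\gamma(z,w)=(\gamma z,\ \e(\gamma)w+c_\gamma(\gamma z)).
\]
If the orbifold is closed, then for suitable $\Gamma'$ the quotient $Y$ is
a principal $\C^*$-bundle over a compact curve. The action extends to the
associated $\mathbb P^1$-bundle, so it is algebraic. Otherwise $\Gamma/\Z$
is virtually free, and we may take the $c_\gamma$ to be rational constants.
Then for suitable $\Gamma'$ the quotient is the product of a curve with
$\C^*$, with an algebraic action on each factor.
\end{proof}

\subsection{Large Betti number}

\begin{proposition}\label{prop:pencil}
Suppose $\Pi=\pi_1(X)^L$ has an open normal subgroup $U\cong\pi_1(N)^L$,
where $N$ is orientable and $b=b_1(N)\ge4$. Then $X$ has a pencil for which
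$\Pi/K=\Delta^L$ is hyperbolic.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:growth} and Lemma~\ref{lem:lower}, there is a pencil
$X_U\to C$ with $b_1(C)\ge b-1$. It is unique. Indeed, given a different
one $X_U\to C'$, a general fiber of the first would dominate $C'$. Then
$H^1(C')$ would inject into the cohomology of this fiber, on which $H^1(C)$
vanishes, and we would get $2(b-1)\le b$.

So the deck group $G=\Pi/U$ acts on $C$, and $X\to C/G$ is a pencil. The
open subgroup $U/(K\cap U)$ of $\Pi/K$ has $b_1\ge3$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $N$ be orientable. Suppose $\Pi=\pi_1(N)^L$ is geometric and has an
open subgroup with $b_1\ge4$. Then the fiber group $K$ of the above pencil
is trivial or isomorphic to $\Z_L$. Moreover $\Pi\cong\Gamma^L$, where
$\Gamma$ is $\Delta$ or an extension of $\Delta$ with kernel $\Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: for every open $K'\subset K$ and every $\ell\in L$, the group
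$K'^\ell$ is trivial or $\Z_\ell$.}
Put $m=h^1(K')$. Choose an open $U\subset\Pi$ with $U\cap K=K'$, such that
$S=U/K'$ is a completed surface group with $\beta=b_1(S)\ge3$ which acts
trivially on $H^1(K';\F_\ell)$. Since $H^3(S;\F_\ell)=0$, the
Hochschild--Serre spectral sequence and Lemma~\ref{lem:h2}(1) give
\[
\beta m\le h^2(U)\le h^1(U)\le\beta+m .
\]
Hence $m\le1$. If $K'^\ell$ were finite and non-trivial, the induced
extension of $S$ with kernel $K'^\ell$ would become a direct product after
shrinking $S$. This contradicts Lemma~\ref{lem:h2}(2).

\smallskip
\emph{Step 2: if $K\ne1$, then $K\cong\Z_L$, and $\Pi$ acts on it by a
character $\e\colon\Pi\to\{\pm1\}$.}
By Lemma~\ref{lem:detect} and Step~1, there is an $\ell$ such that
$K'^\ell\cong\Z_\ell$ for all small open $K'$. Choose a small open normal
$U\subset\Pi$, and put $K'=K\cap U$ and $S=U/K'$. Then $S$ is a completed
surface group. By Lemma~\ref{lem:orb}(1), the pencil on $X_U$ has no cone
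points. By Lemma~\ref{lem:finite}, we may shrink $U$ so that it acts
trivially on $K'^\ell$. For each $q\in L$ there is a $\Pi$-equivariant
exact sequence, with coefficients in $\Q_q$,
\[
0\to H^1(S)\to H^1(N_U)\to H^1(K')^U\to H^2(S)\to H^2(N_U).
\]
The term $H^1(K')^U$ has dimension at most $1$, with equality for $q=\ell$.

If $b_1(N_U)>b_1(S)$, this term is non-zero for all $q$. The character of
$\Pi$ on it is a difference of two integral characters which do not depend
on $q$. So it is a sign $\e$, independent of $q$. If $b_1(N_U)=b_1(S)$,
then the surface is closed and the last map vanishes for $q=\ell$. This
says that the rational cup product on $H^1(N_U)$ is zero, so the last map
vanishes for all $q$. Then $H^1(K')^U\cong H^2(S)$, on which $\Pi$ acts
trivially, and we put $\e=1$. In either case $K'^q\cong\Z_q$ for all
$q\in L$, with action $\e$.

If $\e$ were non-trivial on $K$, the maximal pro-$2$ quotient of $K$ would
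be $\Z_2$ by Step~1. That of $K'$ would embed in it, so $K$ would act
trivially on the latter, a contradiction. Thus $\e|_K=1$. By transfer and
Step~1, $K^q\cong\Z_q$ for all $q\in L$. For every open $K''\subset K$, the
map $K''^q\to K^q$ has open image, so it is injective by Step~1. By
Lemma~\ref{lem:detect}, $K\to\Z_L$ is an isomorphism.

\smallskip
\emph{Step 3: the extension is defined over $\Z$.}
Assume $K=\Z_L$. Pulling back to $\Delta$ gives a class
$e\in H^2(\Delta;\Z_\e)\otimes\Z_L$. It suffices to show that a unit
multiple of $e$ is integral, for the corresponding extension $\Gamma$ then
satisfies $\Gamma^L\cong\Pi$. This is clear if $H^2(\Delta;\Z_\e)$ is
finite. Otherwise the orbifold is closed, $\e=1$, and this group has rank
one. Let $e_0\in\Z_L$ be the value of $e$ on a generator of
$H_2(\Delta;\Z)=\Z$. There is an exact sequence
\[
0\to\Z_L/e_0\to H_1(N;\Z)\otimes\Z_L\to H_1(\Delta;\Z)\otimes\Z_L\to0.
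\]
Comparing ranks and torsion shows that either $e_0=0$ or $\Z_L/e_0$ is
finite. So $e_0$ is a unit times an integer, as required.
\end{proof}

\subsection{Small Betti number}

\begin{lemma}\label{lem:small}
Let $N$ be orientable, with $b_1(N)>0$. Suppose that $P=\pi_1(N)^\ell$ is
geometric and that all its open subgroups have $b_1\le3$. Then $P$ is
torsion-free and virtually nilpotent, of dimension at most $3$.
\end{lemma}

\begin{proof}
Write $P=\pi_1(X)^\ell$. Since $1\le b_1\le3$, the Albanese variety maps
onto $\Gm$ or onto an elliptic curve. This gives a pencil with $b_1(C)>0$.
As $Q=P/K$ is not hyperbolic, there are no cone points, and $Q$ is
$\Z_\ell$ or $\Z_\ell^2$. The same holds for the induced pencils on covers.
Let $M$ be the kernel of an epimorphism $P\to Q\to\Z_\ell$. Then $M$ is
finitely generated and $P=M\rtimes\Z_\ell$.

For any pro-$\ell$ group $M'\rtimes\Z_\ell$ with $M'$ finitely generated,
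the Wang sequence gives, as $j\to\infty$,
\begin{equation}\label{eq:wang}
\begin{split}
h^1(M'\rtimes\ell^j\Z_\ell)&\longrightarrow h^1(M')+1,\\
h^2(M'\rtimes\ell^j\Z_\ell)&\longrightarrow h^1(M')+h^2(M').
\end{split}
\end{equation}
Every open $M'\subset M$ is normalized by an open subgroup of $\Z_\ell$.
So $h^2(M')\le1$ by Lemma~\ref{lem:h2}(1), and equality forces $N$ to be
closed.

We claim that $h^1(M')\le2$. Suppose not. Choose an epimorphism
$M'\to\Z_\ell$, with kernel $K\cap M'$ if $Q=\Z_\ell^2$, and let $M''$ be
the preimage of $\ell^j\Z_\ell$. Since $M'$ has at least three generators
and at most one relation, $H^1(M';\chi)\ne0$ for each
$\ol\Q_\ell$-valued character $\chi$ of $M'/M''$. So all $\ell^j$
characters occur in $(M'')^{\rm ab}\otimes\ol\Q_\ell$. If $Q=\Z_\ell^2$,
this is impossible for large $j$, because $d(M'')\le d(K\cap M')+1$. If
$Q=\Z_\ell$, choose an open subgroup $I\subset\Z_\ell$ which normalizes
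$M'$ and $M''$ and centralizes $M'/M''$. By Lemma~\ref{lem:finite}, after
shrinking $I$ it acts unipotently on each isotypic component. Then
$b_1(M''\rtimes I)\ge\ell^j$, again a contradiction.

Consequently all closed subgroups of $M$ are generated by two elements
\cite[3.11]{DDMS}. If $h^1(M)\le1$, then $M$ is trivial or $\Z_\ell$, by
Lemma~\ref{lem:h2}(2). If $h^1(M)=2$, then $M=M_0\rtimes\Z_\ell$, and
\eqref{eq:wang} gives $h^1(M_0)+h^2(M_0)\le1$, so $M_0=\Z_\ell$. Thus $P$
is poly-$\Z_\ell$, of dimension at most $3$.

If $K$ is virtually abelian, then Lemma~\ref{lem:finite}, applied to a
cover, shows that $P$ is virtually nilpotent. Otherwise
$K=M=M_0\rtimes\Z_\ell$ acts on $M_0$ with infinite image. Then $M_0$ is
normal in $P$, which acts on it by a character $\chi$ of infinite order,
and $P/M_0\cong\Z_\ell^2$. It follows that $H^1(N;\chi)\ne0$ and
$H^1(N;\chi^{-1})=0$. But $N$ is closed, since $h^2(M)=1$. Duality and the
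vanishing of the Euler characteristic show that these two spaces have the
same dimension, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proL}]
Sufficiency follows from Lemma~\ref{lem:realize}. Conversely, let
$\pi=\pi_1(N)$, and suppose $\Pi=\pi^L$ is geometric. By
Proposition~\ref{prop:large}, we may assume that $b_1(U)\le3$ for all open
$U\subset\Pi$. By Lemma~\ref{lem:small}, the torsion-free nilpotent
quotients of the groups $\pi_1(N_U)$ have Hirsch length at most $3$. Choose
an open normal $U$ for which the largest such quotient $\Gamma'$ has the
maximal possible Hirsch length $h$.

Let $U'\subset U$ be open, and let $\ell\in L$. The group $U'^\ell$ is
torsion-free and virtually nilpotent, and its dimension is at most $h$ by
maximality. The map $U'^\ell\to\Gamma'^\ell$ has open image, so it is
injective. By Lemma~\ref{lem:detect}, $U\cong\Gamma'^L$. Hence
$\Pi\cong\Gamma^L$, where $\Gamma$ is the quotient of $\pi$ by the kernel of
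$\pi_1(N_U)\to\Gamma'$.

If $\Gamma'$ is abelian, we are done. Otherwise it is a Heisenberg lattice,
and the quotient of $\Gamma$ by its maximal virtually cyclic normal
subgroup is a plane crystallographic group. This group preserves
orientation by Lemma~\ref{lem:two}. So $\Gamma$ is of curve type.
\end{proof}

\subsection{Vanishing Betti number}
Analytic pro-$\ell$ completions of $3$-manifold groups were studied in
\cite{CD06,BE06}. The same idea shows that the hypothesis of
Theorem~\ref{thm:proL} is needed. We use the theory of powerful groups
from \cite{DDMS}.

\begin{example}\label{ex:sl2}
Let $\ell\ge5$, let $N$ be obtained by $(\ell,\ell,\ell)$-surgery on the
Borromean rings, and put $P=\pi_1(N)^\ell$. Then $P^{\rm ab}=(\Z/\ell)^3$.
Modulo triple commutators, each longitude is a commutator of the other two
meridians, so $P$ is powerful. It is infinite, because a non-cyclic
$\ell$-group cannot act freely on an $\F_\ell$-homology sphere. Its uniform
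quotient $P/\tor$ has finite abelianization, and hence a perfect Lie
algebra. So $\dim P=3=d(P)$, and $P$ is uniform. Its Lie ring is
$\ell\mathfrak g$, with $\mathfrak g$ perfect of rank $3$ over $\Z_\ell$.
Such a $\mathfrak g$ is given by a unimodular ternary quadratic form, and
all these forms are similar. Hence
$\mathfrak g\cong\mathfrak{sl}_2(\Z_\ell)$ and
\[
P\cong\ker\big(\SL_2(\Z_\ell)\to\SL_2(\F_\ell)\big).
\]

Take a real quadratic field in which $\ell$ splits, and a prime
$\mathfrak l$ above $\ell$. By the congruence subgroup property
\cite{Se70}, $P$ is also the pro-$\ell$ completion of the Hilbert modular
group of level $\mathfrak l$, which is quasi-projective. So $P$ is
geometric.

Suppose $P=\Gamma^\ell$ with $\Gamma$ of curve type. Since $P$ is
torsion-free and has no non-trivial virtually abelian normal subgroup, it
would be the completion of a surface group. This contradicts
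$P^{\rm ab}=(\Z/\ell)^3$.
\end{example}

\section{The classification}\label{sect:main}

\subsection{Classification up to finite index}
We use the following facts, for which we refer to \cite{AFW15}. A
$3$-manifold group is residually finite and good in the sense of Serre.
Either it is virtually polycyclic of Hirsch length at most $3$, or it has
finite-index subgroups with arbitrarily large $b_1$. A closed aspherical
$3$-manifold has a finite cover with $b_1>0$. An irreducible orientable
$3$-manifold with non-empty toroidal boundary is virtually fibered.

\begin{proposition}\label{prop:coarse}
Let $\pi=\pi_1(N)$, and suppose $\pi^L$ is geometric for every finite $L$.
Then $\pi$ has a finite-index subgroup which is a surface group or a
central extension of a surface group with kernel $\Z$.
\end{proposition}

\begin{proof}
The hypothesis passes to finite covers, as one sees by enlarging $L$. So we
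may assume that $N$ is orientable and $\pi$ is infinite. If $\pi$ is
virtually polycyclic, pass to a subgroup which is residually a finite
$2$-group and has $b_1>0$. By Lemma~\ref{lem:small} it is virtually
nilpotent, and we are done. Thus we may assume $b_1(N)\ge4$.

For each finite $L$, Proposition~\ref{prop:large} gives a normal subgroup
$K_L\subset\pi^L$, trivial or isomorphic to $\Z_L$. The quotient is a
completed orbifold group with $b_1\ge3$. If $L\subset L'$, then the quotient
of $\pi^L$ by the image of $K_{L'}$ is another such group. By
Lemma~\ref{lem:orb}(2), neither quotient has a non-trivial procyclic normal
subgroup, so $K_{L'}$ maps onto $K_L$. There are two cases.

\smallskip
\emph{Case 1: some $K_L$ is non-trivial.}
Then $\varprojlim K_L$ is an infinite procyclic normal subgroup of infinite
index in $\widehat\pi$. By \eqref{eq:schreier}, $b_1$ grows sublinearly in
finite covers. So $\pi$ is not a free product and $\chi(N)=0$. Thus $N$ is
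aspherical and irreducible, with empty or toroidal boundary. A closed,
orientable, aspherical $3$-manifold whose profinite fundamental group has a
non-trivial procyclic normal subgroup is Seifert fibered
\cite[Theorem~B]{WZ17}. This settles the closed case.

If $N$ has boundary, fix $\ell$ and pass to a cover with
$\pi=F\rtimes\Z$, where $F$ is free non-abelian and the monodromy is
trivial on $H_1(F;\F_\ell)$. Then $\pi^\ell=F^\ell\rtimes\Z_\ell$. Let
$K\subset\pi^\ell$ be given by Proposition~\ref{prop:large}.
Lemma~\ref{lem:orb}(2) shows that $K\ne1$ and $K\cap F^\ell=1$. So $K$
centralizes $F^\ell$ and has open image in $\Z_\ell$, and a power of the
monodromy is inner on $F^\ell$. Free groups are conjugacy $\ell$-separable
\cite[I.4.8]{LS}, so this power fixes every conjugacy class of $F$. It is
therefore inner \cite{Gr74}, and $\pi$ is virtually $F\times\Z$.

\smallskip
\emph{Case 2: all $K_L$ are trivial.}
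We claim that $b_2(G)\le1$ for every finite-index $G\subset\pi$. Fix
$\ell$. For large $L$ we have $G^L\cong\Delta^L$ for an orbifold group
$\Delta$, and goodness gives $h^2(G)=h^2(G^L)\le h^2(\Delta)$. The groups
$H_1(G;\Z)$ and $H_1(\Delta;\Z)$ have the same $\ell$-torsion, and
$H_2(\Delta;\Z)$ is cyclic. The claim follows by universal coefficients.

Cutting along spheres and disks, write $\pi$ as a free product of finite
groups, a free group, and infinite groups $\pi_1(M)$, with $M$ aspherical
and $\partial M$ incompressible or empty. If no $M$ occurs, then $\pi$ is
virtually free. Otherwise consider one such $M$. If it is closed, it has a
finite cover with $b_2=b_1>0$. If a boundary subgroup has infinite index,
then its separability \cite{LN91} gives a finite cover with at least three
boundary components, and so with $b_2\ge2$. In the remaining case
$\pi_1(M)$ is virtually a closed surface group. In all cases some finite
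cover of $M$ has $b_2\ge1$.

If $\pi$ had a further non-trivial free factor, then by residual finiteness
a finite-index subgroup would have two free factors with $b_2\ge1$. This
contradicts the claim, so $\pi=\pi_1(M)$. As $b_1\ge4$, the claim leaves
only the case of a virtual surface group.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:realize} gives (1)$\Rightarrow$(2). The implications
(2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(6) and
(5)$\Rightarrow$(6) are clear. Spreading out a normal crossings
compactification and specializing \cite[XIII, 2.9]{SGA1} gives
(2)$\Rightarrow$(5), in fact for almost all $p$.

Assume (6), and apply Proposition~\ref{prop:coarse}. If $\pi$ is virtually
nilpotent, then it is virtually abelian or virtually a Heisenberg lattice,
and we conclude by Lemma~\ref{lem:two}, as in the proof of
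Theorem~\ref{thm:proL}. Otherwise choose a normal subgroup $\pi'$ of finite
index with orientable cover and $b_1(\pi')\ge4$, whose center is trivial or
$\Z$, and whose quotient by the center is a non-abelian surface group
$\Sigma_0$. The kernel $Z$ of the action of $\pi$ on $\Sigma_0$ is
virtually cyclic. The group $\Delta_0=\pi/Z$ contains $\Sigma_0$ with
finite index and trivial centralizer. We show that $\Delta_0$ is an
orbifold group.

Let $L$ be a finite set containing the primes which divide $[\pi:\pi']$.
Proposition~\ref{prop:pencil} gives an epimorphism $\pi^L\to\Delta^L$ with
finitely generated kernel and hyperbolic target. By
Lemma~\ref{lem:orb}(2), it kills $Z$. By the same lemma, the kernel of
$\Delta_0^L\to\Delta^L$ meets $\Sigma_0^L$ trivially. So $\Sigma_0^L$ is an
open normal subgroup of $\Delta^L$. Since $\Sigma_0$ embeds in its
completion and has trivial centralizer, $\Delta_0$ embeds in $\Delta^L$.
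Comparing $H^2$ of open subgroups, we see that the surface of $\Sigma_0$ is
closed if and only if the orbifold of $\Delta$ is.

Suppose they are closed. By Nielsen realization \cite{Ke83}, $\Delta_0$ is
a discrete cocompact group of isometries of the hyperbolic plane. It
preserves orientation, because $\Delta^L$ acts trivially on
$H^2(-;\Z_\ell)$ of its small open normal subgroups.

Otherwise $\Delta^L$ is a free pro-$L$ product of procyclic groups. In such
a product, every finite subgroup is conjugate into a factor, and the
centralizer of a non-trivial element of a factor lies in that factor
\cite{HR85}. So the finite subgroups of $\Delta_0$ are cyclic, and the
non-trivial ones have finite normalizers. Write the virtually free group
$\Delta_0$ as a reduced graph of finite groups. As the vertex groups are
cyclic, each edge group is normalized by the adjacent vertex groups, and by
the stable letter if the edge is a loop. Its normalizer is thus infinite,
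so the edge group is trivial. Hence $\Delta_0$ is a free product of cyclic
groups, which is an orbifold group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
The groups of the listed manifolds are of curve type. (The base of a
Seifert manifold with boundary has a free product of cyclic groups as its
group.) For the converse we use standard facts from \cite{AFW15}. If
$\pi=\pi_1(N)$ is virtually abelian, then $N$ is spherical, closed flat,
$S^1\times S^2$, $\mathbb{RP}^3\#\mathbb{RP}^3$, a solid torus, or an
interval bundle over the torus or the Klein bottle. All spherical and flat
ones, except the Hantzsche--Wendt manifold, have a Seifert fibration with
orientable base. So $N$ is on the list.

Otherwise let $\pi/Z=\Delta$ be as in the definition. If $Z$ is infinite,
then $N$ is irreducible, and it is Seifert fibered by the Seifert fiber
space theorem. If it is also closed, the fiber subgroup is the maximal
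virtually cyclic normal subgroup. Since $\Delta$ has no non-trivial finite
normal subgroup, it is the group of the base, which is therefore
orientable. If $Z$ is finite, it is trivial, as $\pi$ is torsion-free or a
free product. If the orbifold is closed, then $\pi$ is one-ended, hence a
closed surface group, and we are in case (3). If not, $\pi$ is a free
product of cyclic groups, and we are in case (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
By Lemma~\ref{lem:realize}, only (3)$\Rightarrow$(1) needs proof. A compact
space has even $b_1$. If $b_1>0$, its cup product on $H^1$ is non-zero, as
one sees by pulling back an ample or K\"ahler class from the Albanese
torus. By (3), every finite-index subgroup of $\pi$ has these two
properties. So if $\pi$ is virtually nilpotent, it is finite or virtually
$\Z^2$, and Lemma~\ref{lem:two} gives (1).

Otherwise, in the proof of Theorem~\ref{thm:main} the base of the pencil is
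complete, so $\Delta_0$ is the group of a closed orbifold. A central
extension of a closed surface group with kernel $\Z$ has odd $b_1$ or zero
cup product on $H^1$. Hence $Z$ is finite.
\end{proof}

\section{Open questions}

If a $3$-manifold group is not of curve type, then by
Theorem~\ref{thm:main} its prime-to-$p$ completion is geometric for only
finitely many $p$. Any given prime can be among these.

\begin{example}\label{ex:p}
Let $p,q,r$ be distinct primes. The group of the Brieskorn sphere
$\Sigma(p,q,r)$ is a perfect central extension of a triangle group, and the
triangle group has no non-trivial finite quotient of order prime to $p$. So
the group of $\Sigma(p,q,r)\#\Sigma(p,q,r)$ has trivial prime-to-$p$
completion, although it is not of curve type.
\end{example}

\begin{question}
Can the exceptional primes of a hyperbolic $3$-manifold be bounded
explicitly in terms of a triangulation?
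\end{question}

Example~\ref{ex:sl2} involves a completion at a single prime. We have not
been able to settle the following question.

\begin{question}
Does Theorem~\ref{thm:proL} hold for rational homology spheres when $L$
consists of all primes but one?
\end{question}

\end{document}
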